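\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The structure of elliptic $(p,q)$-difference modules]{A short proof of the structure theorem for elliptic $(p,q)$-difference modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

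\begin{abstract}
Let $K$ be the maximal unramified extension of a field of elliptic functions, on which two integers $p,q\ge2$ act through isogenies. When $p$ and $q$ are relatively prime, de Shalit proved that every $(p,q)$-difference module over $K$ is built from constant matrices and the Weierstrass zeta function. We give a short proof of his theorem. The vector bundle attached to the module is written down directly, and is brought to normal form using the theorems of Riemann--Roch and Abel. The proof needs no formal classification of difference modules, no convergence estimates and no classification of vector bundles. It also applies whenever $p$ and $q$ are multiplicatively independent, a case that de Shalit left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Two consistent linear difference systems in independent operators can often be reduced to systems with constant coefficients. For a pair of dilations of $\CC(x)$ this goes back to B\'ezivin and Boutabaa \cite{Bez-Bou}. Sch\"afke and Singer \cite{Sch-Si} treated dilations, shifts and Mahler operators by a common method. In this way they recovered the theorem of Adamczewski and Bell \cite{Ad-Be} that had settled the conjecture of Loxton and van der Poorten.

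Over fields of elliptic functions the question was taken up by de Shalit, in \cite{dS1} for rank one and in \cite{dS2} for all ranks. He found that reduction to constant coefficients is obstructed by a vector bundle on the elliptic curve, and proved a structure theorem that accounts for the obstruction. The theorem is applied to algebraic independence in \cite{dS3}, and a difference-differential counterpart appears in \cite{dS-H-R}. The only earlier proof known to us is the one in \cite{dS2}. Our purpose is to give a simpler one.

\subsection{Elliptic difference modules and the main result}

\subsubsection{The set-up}

Fix a lattice $\Lambda_0\subset\CC$. From now on a \emph{lattice} is a subgroup $\Lambda\subset\Lambda_0$ of finite index. Let $K_\Lambda$ be the function field of $X_\Lambda=\CC/\Lambda$, and put $K=\bigcup_\Lambda K_\Lambda$. Let $p,q\ge2$ be multiplicatively independent integers, for instance relatively prime ones, and let $\Gamma\subset\mathbb{Q}^\times$ be the group they generate.

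An \emph{elliptic $(p,q)$-difference module}, or simply a \emph{module}, is a $K$-vector space $M$ of finite dimension $r$ with two commuting bijections $\Phi_p,\Phi_q$, semilinear for the automorphisms $f(z)\mapsto f(z/p)$ and $f(z)\mapsto f(z/q)$ respectively. For $\gamma=p^aq^b\in\Gamma$ put $\Phi_\gamma=\Phi_p^a\Phi_q^b$. A basis identifies $M$ with $K^r$, and then
\begin{equation}\label{eq:Phi}
(\Phi_\gamma v)(z)=A_\gamma(z)^{-1}v(z/\gamma),\qquad
A_{\gamma\gamma'}(z)=A_{\gamma'}(z/\gamma)A_\gamma(z),
\end{equation}
with $A_\gamma\in GL_r(K)$. We write $A=A_p$ and $B=A_q$. The pairs $(A,B)$ that occur are those satisfying the consistency condition
\begin{equation}\label{eq:cons}
B(z/p)A(z)=A(z/q)B(z).
\end{equation}

\subsubsection{Standard modules}

Let $\zeta$ be the Weierstrass zeta function and put
\[
\xi(z)=\zeta(pqz,\Lambda_0).
\]
The factor $pq$ is there to match \cite{dS2}. Any lattice may take the place of $\Lambda_0$ here, since this does not change $K$. All poles of $\xi$ have residue $1/pq$, and $\xi(z+\omega)=\xi(z)+\eta(\omega)$ for a homomorphism $\eta:\Lambda_0\to\CC$. Hence
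\[
g_p(z)=p\,\xi(z/p)-\xi(z),\qquad g_q(z)=q\,\xi(z/q)-\xi(z)
\]
belong to $K$. For a constant nilpotent matrix $N$ let $U_N(z)=\exp(\xi(z)N)$.

Call a triple $(N,T,S)$ of constant $r\times r$ matrices \emph{admissible} if $N$ is nilpotent, $T$ and $S$ are invertible, and
\[
TS=ST,\qquad NT=pTN,\qquad NS=qSN.
\]
For such a triple the matrices
\begin{equation}\label{eq:standard}
\begin{aligned}
A(z)&=U_N(z/p)\,T\,U_N(z)^{-1}=\exp(g_pN/p)\,T,\\
B(z)&=U_N(z/q)\,S\,U_N(z)^{-1}=\exp(g_qN/q)\,S
\end{aligned}
\end{equation}
lie in $GL_r(K)$ and satisfy \eqref{eq:cons}. We denote the resulting module by $M(N,T,S)$.

For example, let $N_r$ be the upper triangular nilpotent Jordan block of size $r$, and put
\[
T_r^{sp}=\diag(1,p,\dots,p^{r-1}),\qquad S_r^{sp}=\diag(1,q,\dots,q^{r-1}).
\]
For $a,b\in\CC^\times$, the module $M(N_r,aT_r^{sp},bS_r^{sp})$ is de Shalit's special module $M_r^{sp}(a,b)$.

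\subsubsection{The main theorem}

In Section \ref{sec:per} we attach to $M$ a vector bundle $\cE_\Lambda$ on $X_\Lambda$, for every sufficiently small $\Lambda$. It is the same bundle as in \cite{dS2} (Remark \ref{rem:same}). Let $\cF_n$ denote Atiyah's bundle, which is, up to isomorphism, the only indecomposable bundle of rank $n$ and degree $0$ having a non-zero section \cite[Theorem 5]{At}.

\begin{thm}[Structure Theorem]\label{thm:main}
Let $p,q\ge2$ be multiplicatively independent integers and $M$ an elliptic $(p,q)$-difference module of rank $r$. There is a unique partition $r_1\le\dots\le r_k$ of $r$, the \emph{type} of $M$, such that $\cE_\Lambda\simeq\bigoplus_i\cF_{r_i}$ for all sufficiently small $\Lambda$. Put $N=\bigoplus_iN_{r_i}$ and $U=U_N$. Then $M$ has a basis in which
\begin{equation}\label{eq:TS}
T=U(z/p)^{-1}A(z)U(z),\qquad S=U(z/q)^{-1}B(z)U(z)
\end{equation}
are commuting constant matrices. Moreover $(N,T,S)$ is admissible, so that $M\simeq M(N,T,S)$.
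\end{thm}

For relatively prime $p$ and $q$ this is the main theorem of \cite{dS2}. Its more precise form, which describes the blocks of $T$ and $S$ and their uniqueness, is Theorem \ref{thm:precise} below. Whether multiplicative independence suffices is left open in \cite{dS2} and again in \cite{dS3}.

\subsection{Contents of the paper}

\subsubsection{The two proofs compared}

The proof in \cite{dS2} starts from the classification of formal difference modules, which yields a formal gauge transformation at the origin. This is shown to converge, and its singularities are shown to be periodic, by separate arguments at torsion and non-torsion points. Atiyah's classification is then applied to the resulting bundle. Finally $T$ and $S$ are shown to be constant, entry by entry and block by block.

Our proof has three steps.
\begin{itemize}
\item In Section \ref{sec:per} we spread the trivial bundle on a small \emph{punctured} disc over $\CC\setminus\{0\}$ by means of $\Phi_p$ and $\Phi_q$. No equation has to be solved at the origin. Periodicity follows, at all points alike, because the poles of $A^{\pm1}$ lie in a finitely generated subgroup of $\CC$.
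\item In Section \ref{sec:bundles} a global section of the bundle gives an eigenvector in $M$. By induction the bundle is unipotent, and so is given by some $U_N$.
\item In Section \ref{sec:proof} a single residue argument, valid for all types at once, shows that $T$ and $S$ are constant.
\end{itemize}
Section \ref{sec:LvdP} draws the consequence for power series. No result of \cite{dS1,dS2} is used in the proofs. The uniqueness of $\cF_n$ is used only to name the summands of $\cE_\Lambda$ after they have been found.

\subsubsection{Sources of the ideas}

The plan of obtaining a vector bundle from a periodicity theorem, the matrices $U_N$, and the use of residues to prove constancy are all due to de Shalit \cite{dS2}. Formula \eqref{eq:def} is the matrix form of the telescoping sum by which he constructs a divisor in \cite{dS1}. That paper also links congruent points through an auxiliary point, using $p$ and $q$ in turn, and applies Abel's theorem on a smaller lattice. Filtering a bundle by means of its sections goes back to Atiyah \cite{At}. The description of unipotent bundles by nilpotent matrices, which underlies Proposition \ref{prop:normal} and Lemma \ref{lem:rigid}, is well known in other forms; see \cite{Br} for the general theory.

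\section{Periodicity}\label{sec:per}

\subsection{Models}

Let $\sO_x\subset\sM_x$ be the rings of germs of holomorphic and of meromorphic functions at $x\in\CC$. By a \emph{family} we mean a collection
\[
\sL=(\sL_x)_{x\in\CC},\qquad \sL_x=C_x\sO_x^r\subset\sM_x^r,\qquad C_x\in GL_r(\sM_x),
\]
such that each bounded set contains only finitely many $x$ with $\sL_x\ne\sO_x^r$. Write $x\sim y$ if translation from $x$ to $y$ carries $\sL_x$ onto $\sL_y$. This is an equivalence relation. The family is \emph{$\Lambda$-periodic} if $x\sim x+\lambda$ for all $x\in\CC$ and $\lambda\in\Lambda$. In that case it defines a vector bundle on $X_\Lambda$, whose local sections are the vectors of meromorphic functions with germs in the $\sL_x$. Passing to a smaller lattice pulls this bundle back.

Let $M=K^r$ be a module. Formula \eqref{eq:Phi} makes sense for germs, and gives bijections $\Phi_\gamma:\sM_x^r\to\sM_{\gamma x}^r$ with $\Phi_\gamma\Phi_{\gamma'}=\Phi_{\gamma\gamma'}$.

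\begin{defn}
A \emph{model} of $M$ is a family $\sL$, periodic for some lattice, such that
\begin{equation}\label{eq:inv}
\Phi_\gamma\sL_x=\sL_{\gamma x}\qquad(\gamma\in\Gamma,\ x\in\CC).
\end{equation}
\end{defn}

A change of basis with matrix $E\in GL_r(K)$ turns a model $\sL$ into the model $E^{-1}\sL$.

\subsection{The periodicity theorem}

\begin{thm}\label{thm:model}
Every module has exactly one model. A homomorphism $M\to M'$ maps the model of $M$ into the model of $M'$.
\end{thm}

\begin{proof}
\emph{Construction away from $0$.} Let $D$ be a punctured disc centered at $0$ on which $A^{\pm1}$ and $B^{\pm1}$ are holomorphic. For $x\ne0$ choose $\gamma=p^aq^b$, with $a,b\ge0$, such that $x/\gamma\in D$, and put
\begin{equation}\label{eq:def}
\sL_x=\Phi_\gamma\sO_{x/\gamma}^r=A_\gamma^{-1}\sO_x^r.
\end{equation}
For $y\in D$ we have $\Phi_p\sO_{y/p}^r=\sO_y^r=\Phi_q\sO_{y/q}^r$. So $\sL_x$ does not change when $a$ or $b$ is increased, and is therefore independent of $\gamma$. For $x\ne0$ this gives \eqref{eq:inv} for $p$ and $q$, hence for all of $\Gamma$. One $\gamma$ serves for all $x\ne0$ in a bounded set, so only finitely many of them have $\sL_x\ne\sO_x^r$.

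\smallskip
\emph{Periodicity away from $0$.} There are an integer $d\ge2$ in $\Gamma$ and a prime $\ell$ dividing $p$ but not $d$. If $p$ and $q$ are relatively prime, take $d=q$. In general, choose $\ell\mid p$ with $\ord_\ell(q)/\ord_\ell(p)$ minimal and take $d=q^{\ord_\ell(p)}p^{-\ord_\ell(q)}$. This is an integer prime to $\ell$, and $d\ne1$ by multiplicative independence.

Let $\Lambda$ be a lattice of periods of $A$, $B$ and $A_d$. Let $\Omega\subset\CC$ be the additive group generated by $\Lambda$ and the poles of $A^{\pm1}$. It is finitely generated, hence free, so
\begin{equation}\label{eq:sep}
\bigcap_{n\ge1}m^n\Omega=0\qquad\text{for every integer }m\ge2.
\end{equation}
For $m\in\{p,d\}$ consider the matrices
\[
A_{m^n}(z)=A_m(z/m^{n-1})\cdots A_m(z/m)A_m(z).
\]
If $y\notin\Omega$, then no $y/p^j$ with $j\ge0$ lies in $\Omega$. Thus every $A_{p^n}$ lies in $GL_r(\sO_y)$, and $\sL_y=\sO_y^r$ by \eqref{eq:def}. Applying $\Phi_{m^n}$, we get $\sL_x=A_{m^n}^{-1}\sO_x^r$ for all $x\notin m^n\Omega$. Both the matrix $A_{m^n}$ and the set $m^n\Omega$ are $m^n\Lambda$-periodic. Hence
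\begin{equation}\label{eq:move}
x\sim x+\lambda\qquad\text{if }\ x\notin m^n\Omega,\quad\lambda\in m^n\Lambda,\quad m\in\{p,d\}.
\end{equation}

Fix $0\ne\omega\in\Lambda$ and, by \eqref{eq:sep}, an integer $t\ge1$ with $\omega\notin\ell^t\Omega$. Multiplication by $d$ is bijective on $\Omega/\ell^t\Omega$, and $p^t\Omega\subset\ell^t\Omega$. So $d^n\omega\notin p^t\Omega$ for all $n\ge1$.

We claim that $x\sim y$ whenever $x,y\ne0$ and $x-y\in p^t\Lambda$. If $x\notin p^t\Omega$, this is \eqref{eq:move}. If $x\in p^t\Omega$, use \eqref{eq:sep} to choose $n$ with $x,y\notin d^n\Omega$. Since $x+d^n\omega\notin p^t\Omega$, we may apply \eqref{eq:move} with $m=d,p,d$ in turn, and obtain
\[
x\ \sim\ x+d^n\omega\ \sim\ y+d^n\omega\ \sim\ y.
\]

\smallskip
\emph{The origin.} Take $0\ne\lambda\in p^t\Lambda$ and define $\sL_0$ as the translate of $\sL_\lambda$. Then $\sL$ is a $p^t\Lambda$-periodic family. Since $A$ is $\Lambda$-periodic, the equality $\Phi_p\sL_\lambda=\sL_{p\lambda}$ translates to $\Phi_p\sL_0=\sL_0$. The same holds for $q$, so $\sL$ is a model.

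\smallskip
\emph{Homomorphisms and uniqueness.} Let $H$ be the matrix of a homomorphism $M\to M'$, and let $\sL,\sL'$ be any models of $M,M'$. The inclusion $H\sL_x\subset\sL'_x$ holds for small $x\ne0$, where $H$ is holomorphic and both families consist of all holomorphic germs. Applying powers of $\Phi_p$ gives it for all $x\ne0$, and periodicity gives it for $x=0$. Taking for $H$ the identity proves uniqueness.
\end{proof}

If $\Lambda$ is a lattice of periods of $A$, $B$ and the model $\sL$, we let $\cE_\Lambda$ be the vector bundle on $X_\Lambda$ defined by $\sL$.

\begin{rem}\label{rem:same}
The bundle of \cite[\S5.3]{dS2} is defined by the family $(s_x\sO_x^r)$, where $s$ is a periodic section of the sheaf $GL_r(\sM)/GL_r(\sO)$ with $s(z/p)=A(z)s(z)$ and $s(z/q)=B(z)s(z)$. These conditions say that the family is a model. By uniqueness, that bundle is our $\cE_\Lambda$, and the two notions of type agree.
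\end{rem}

\section{The vector bundle of a module}\label{sec:bundles}

\subsection{Classical facts}

We use three standard facts about an elliptic curve $X=X_\Lambda$.
\begin{itemize}
\item (RR) Every vector bundle $\cV$ on $X$ satisfies $\deg\cV\le\dim H^0(\cV)<\infty$.
\item (Ab) A divisor $\sum n_x(x)$ of degree $0$ is principal if and only if $\sum n_xx=0$ in $X$.
\item (Res) Principal parts prescribed at finitely many points of $X$ are those of a function in $K_\Lambda$, holomorphic elsewhere, if and only if their residues add up to $0$.
\end{itemize}
Let $m_X$ be multiplication by $m\ge1$ on $X$, a map of degree $m^2$. For $x\in X$ let $\cP_x$ be the line bundle of the divisor $(0)-(x)$. If $my=x$, the pull-back of this divisor by $m_X$ has sum $-m^2y=-mx$. So (Ab) gives
\begin{equation}\label{eq:abel}
m_X^*\cP_x\simeq\cP_{mx}.
\end{equation}

\subsection{A global section}

\begin{lem}\label{lem:section}
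If $M\ne0$, then $H^0(\cE_\Lambda)\ne0$ for some $\Lambda$.
\end{lem}

\begin{proof}
Take any $\Lambda$ for which $\cE=\cE_\Lambda$ is defined, put $X=X_\Lambda$, and suppose that $H^0(\cE)=0$. By \eqref{eq:inv}, the map $\Phi_p^{-1}:v(z)\mapsto A(pz)v(pz)$ defines an isomorphism $p_X^*\cE\simeq\cE$. Thus $p^2\deg\cE=\deg\cE$, and $\deg\cE=0$.

Let $\cV$ be the twist of $\cE$ by the divisor $(0)$. It has degree $r$. Evaluation of $H^0(\cV)$ in the fiber of $\cV$ at $x$ has kernel $H^0(\cE\otimes\cP_x)$, and for $x=0$ this kernel vanishes. Together with (RR), this shows that $H^0(\cV)$ has a basis of exactly $r$ sections $s_1,\dots,s_r$, and that $s_1\wedge\dots\wedge s_r$ is not zero. The latter is a section of a line bundle of degree $r>0$, so its zero set
\[
Z=\{x\in X\mid H^0(\cE\otimes\cP_x)\ne0\}
\]
is finite and non-empty.

By \eqref{eq:abel} we have $p_X^*(\cE\otimes\cP_x)\simeq\cE\otimes\cP_{px}$, so $pZ\subset Z$. Take $x\in Z$. Two of the points $p^ix$ coincide, so $mx=0$ for some $m\ge1$. Then $m_X^*\cE\simeq m_X^*(\cE\otimes\cP_x)$ has a non-zero section. But $m_X$ is the isomorphism $X_\Lambda\to X_{m\Lambda}$, $z\mapsto mz$, followed by the projection to $X_\Lambda$. Hence $H^0(\cE_{m\Lambda})\ne0$.
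\end{proof}

\subsection{The normal form of the model}

A matrix is \emph{unitriangular} if it is upper triangular with all diagonal entries equal to $1$.

\begin{lem}\label{lem:triangular}
In a suitable basis of $M$, the model has the form $\sL_x=C_x\sO_x^r$ with every $C_x$ unitriangular.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being empty. Take $\Lambda$ as in Lemma \ref{lem:section}. The commuting $\CC$-linear maps $\Phi_p^{-1}$ and $\Phi_q^{-1}$ preserve the non-zero finite dimensional space $H^0(\cE_\Lambda)\subset M$, so they have a common eigenvector $e$ in it. By \eqref{eq:inv}, the divisor of zeros $\Delta$ of the section $e$ satisfies $p_X^*\Delta=\Delta$. Hence $\deg\Delta=0$, and $e$ vanishes nowhere. In other words, $\sL_x\cap\sM_xe=\sO_xe$ for all $x$.

Take $e$ as the first basis vector of $M$. The projections of the $\sL_x$ to the last $r-1$ coordinates form a model of the module $M/Ke$. By induction we can choose the other basis vectors so that each projection is spanned by the columns of a unitriangular matrix. The vector $e$, followed by lifts of these columns to $\sL_x$, gives the columns of $C_x$.
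\end{proof}

In particular, every simple module has rank one, as was asked in \cite[\S5.7]{dS2}. Compare the solvability theorem of \cite{dS3}, which is deduced from the structure theorem.

For a constant nilpotent $N$ the family $(U_N\sO_x^r)$ is $\Lambda_0$-periodic, because $U_N(z+\omega)=U_N(z)\exp(\eta(\omega)N)$.

\begin{prop}\label{prop:normal}
There are a basis of $M$ and a nilpotent matrix $N=\bigoplus_iN_{r_i}$, with $r_1\le\dots\le r_k$, such that $\sL_x=U_N\sO_x^r$ for all $x\in\CC$.
\end{prop}

\begin{proof}
Start with the basis of Lemma \ref{lem:triangular}. Let $\Lambda$ be a lattice of periods of $\sL$, and $\Pi$ a half-open period parallelogram. The residues of $\xi$ in $\Pi$ have a non-zero sum. By (Res), therefore, \emph{any} finite set of principal parts in $\Pi$ is the set of principal parts in $\Pi$ of a function in $K_\Lambda+\CC\xi$.

Let $\fn^j$ denote the matrices whose $(a,b)$ entry vanishes for $b-a<j$, so that $\fn^i\fn^j\subset\fn^{i+j}$ and $\fn^r=0$. By induction on $j\ge1$ we find a constant $N\in\fn^1$, and unitriangular matrices $E$ over $K_\Lambda$ and $H_x$ over $\sO_x$, such that
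\[
R_x=C_x-EU_NH_x\in\fn^j\qquad(x\in\Pi).
\]
For $j=1$ take $N=0$ and $E=H_x=I$. Suppose they have been found for $j$. All but finitely many $R_x$ are holomorphic. Applying the preceding observation to each entry, we can write
\[
R_x=E'+\xi N'+H'_x\qquad(x\in\Pi),
\]
where $E',N',H'_x\in\fn^j$ have entries in $K_\Lambda,\CC,\sO_x$ respectively. Then
\[
(E+E')\,U_{N+N'}\,(H_x+H'_x)\equiv EU_NH_x+R_x=C_x\pmod{\fn^{j+1}},
\]
which completes the induction.

For $j=r$ we get $E^{-1}\sL_x=U_N\sO_x^r$ for $x\in\Pi$, and by periodicity for all $x$. Change the basis by $E$, and then by a constant matrix that brings $N$ to Jordan form.
\end{proof}

\section{Proof of the structure theorem}\label{sec:proof}

\subsection{A residue argument}

\begin{lem}\label{lem:rigid}
Let $N$ and $N'$ be constant nilpotent matrices of sizes $r$ and $r'$, and let $H$ be an $r'\times r$ matrix over $K$. If $F=U_{N'}^{-1}HU_N$ is entire, then $F=H$, this matrix is constant, and $HN=N'H$.
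\end{lem}

\begin{proof}
The operator $\delta(Y)=YN-N'Y$ is nilpotent, and $F=\exp(\xi\delta)H$. Suppose that $\delta H\ne0$, and let $n\ge1$ be maximal with $\delta^nH\ne0$. The matrices
\[
\delta^nF=\delta^nH,\qquad\delta^{n-1}F=\delta^{n-1}H+\xi\,\delta^nH
\]
are entire. The first is also elliptic, so it is a non-zero constant. But then the residues of the second in a period parallelogram of $H$ have a non-zero sum, a contradiction. So $\delta H=0$. Now $F=H$ is entire and elliptic, hence constant.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the basis and the matrix $N$ of Proposition \ref{prop:normal}, and define $T$ and $S$ by \eqref{eq:TS}. The equality $\Phi_p\sL_{x/p}=\sL_x$ reads $A(z)^{-1}U(z/p)\sO_x^r=U(z)\sO_x^r$. So $T\in GL_r(\sO_x)$ for every $x$. Since $\xi(z/p)=(\xi(z)+g_p(z))/p$, we have
\[
T=U_{N/p}^{-1}\,H\,U_N,\qquad H=\exp(-g_pN/p)A\in GL_r(K).
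\]
By Lemma \ref{lem:rigid}, $T$ is constant and $NT=pTN$. In the same way $S$ is constant and invertible, and $NS=qSN$. Condition \eqref{eq:cons} now reads $ST=TS$.

It remains to identify the bundle. The matrix $U_{N_n}$ defines a bundle of rank $n$ on $X_\Lambda$. It has degree $0$ because $\det U_{N_n}=1$, and the first standard basis vector is a section. By Lemma \ref{lem:rigid} its endomorphisms are the constant matrices commuting with $N_n$. These form the local ring $\CC[N_n]$, so the bundle is indecomposable, and it is $\cF_n$. Hence $\cE_\Lambda\simeq\bigoplus_i\cF_{r_i}$ for all small $\Lambda$. By the same lemma, $U_N$ and $U_{N'}$ define isomorphic bundles only if $N$ and $N'$ are conjugate. So the partition is unique.
\end{proof}

\subsection{The precise form of the theorem}

The further assertions of \cite[\S5.6]{dS2}, and the description of the two extreme types, now reduce to linear algebra. We saw in \eqref{eq:standard} that every admissible triple defines a module.

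\begin{thm}\label{thm:precise}
(i) The homomorphisms $M(N,T,S)\to M(N',T',S')$ are the constant matrices $H$ with $HN=N'H$, $HT=T'H$ and $HS=S'H$. Thus modules and admissible triples form equivalent categories. In particular, the pair $(T,S)$ of Theorem \ref{thm:main} is unique up to conjugation by an invertible constant matrix commuting with $N$, or equivalently with $U$.

(ii) Let $N=\bigoplus_iN_{r_i}$, and divide a constant matrix $T$ into blocks $T_{ij}$ of size $r_i\times r_j$. Then $NT=pTN$ if and only if each block has the form
\[
T_{ij}=\begin{pmatrix}0&\alpha\,e^{-h(N_s)}\,T_s^{sp}\,e^{h(N_s)}\\0&0\end{pmatrix},
\]
where $0\le s\le\min(r_i,r_j)$, $\alpha\in\CC^\times$, and $h$ is a polynomial with $h(0)=0$, all depending on $(i,j)$. The same holds for $S$, with $q$ and $S_s^{sp}$.

(iii) A module has a basis in which $A$ and $B$ are constant if and only if its type is $(1,\dots,1)$. A module of type $(r)$ is isomorphic to some $M_r^{sp}(a,b)$.
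\end{thm}

\begin{proof}
(i) By \eqref{eq:standard}, the model of $M(N,T,S)$ is $(U_N\sO_x^r)$. If $H$ is a homomorphism, then $U_{N'}^{-1}HU_N$ is entire by Theorem \ref{thm:model}. So $H$ is constant and $HN=N'H$, by Lemma \ref{lem:rigid}. For such an $H$, the conditions $HA=A'H$ and $HB=B'H$ are equivalent to $HT=T'H$ and $HS=S'H$.

(ii) Write $T_{ij}=T_{r_i}^{sp}Y$. Since $N_nT_n^{sp}=pT_n^{sp}N_n$, the condition on this block becomes $N_{r_i}Y=YN_{r_j}$. By the usual description of the centralizer of a Jordan matrix, this means that
\[
Y=\begin{pmatrix}0&f(N_s)\\0&0\end{pmatrix},\qquad0\le s\le\min(r_i,r_j),
\]
for a polynomial $f$ with $\alpha=f(0)\ne0$. Taking logarithms, and using $p^n\ne1$ for $n\ge1$, we see that these $f(N_s)$ are exactly the matrices $\alpha\exp(h(N_s)-h(pN_s))$ with $h(0)=0$. Finally $T_s^{sp}e^{-h(pN_s)}=e^{-h(N_s)}T_s^{sp}$.

(iii) The modules with constant $A$ and $B$ are the $M(0,T,S)$, so the first assertion follows from (i). Let $N=N_r$. By (ii), conjugation by some $e^{h(N)}$ brings $T$ to the form $aT_r^{sp}$. This matrix has distinct eigenvalues, so $S$ becomes diagonal, and $NS=qSN$ gives $S=bS_r^{sp}$.
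\end{proof}

\section{The elliptic Loxton--van der Poorten theorem}\label{sec:LvdP}

The deduction in \cite[\S6]{dS2} now applies without the hypothesis that $p$ and $q$ be relatively prime. We recall it for completeness.

\begin{thm}
Let $p,q\ge2$ be multiplicatively independent integers. Suppose that $f\in\CC((z))$ satisfies non-trivial equations
\[
\sum_{i=0}^na_i(z)f(z/p^i)=0,\qquad\sum_{j=0}^mb_j(z)f(z/q^j)=0
\]
with $a_i,b_j\in K$. Then $f\in K[z,z^{-1},\zeta(z,\Lambda_0)]$.
\end{thm}

\begin{proof}
The series $f(z/p^iq^j)$, for $i,j\ge0$, span a module $M\subset\CC((z))$ of rank at most $nm$. Let $w$ be the row vector formed by a basis as in Theorem \ref{thm:main}, so that $w(z/p)=w(z)A(z)^{-1}$. Then $u=wU$ satisfies $u(z/p)=u(z)T^{-1}$. The coefficient of $z^\nu$ in $u$ therefore vanishes unless $p^\nu$ is an eigenvalue of $T$. So $u$ consists of Laurent polynomials, and $w=uU^{-1}$ has entries in $K[z,z^{-1},\xi]$. Since $\xi(z)-pq\,\zeta(z,\Lambda_0)\in K$, the theorem follows.
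\end{proof}

\begin{thebibliography}{Bez-Bou}

\bibitem[Ad-Be]{Ad-Be} Adamczewski, B., Bell, J.P.: A problem about Mahler functions, Ann. Sc. Norm. Super. Pisa 17 (2017), 1301--1355.

\bibitem[At]{At} Atiyah, M.F.: Vector bundles over an elliptic curve, Proc. London Math. Soc. (3) 7 (1957), 414--452.

\bibitem[Bez-Bou]{Bez-Bou} B\'ezivin, J.-P., Boutabaa, A.: Sur les \'equations fonctionnelles $p$-adiques aux $q$-diff\'erences, Collect. Math. 43 (1992), 125--140.

\bibitem[Br]{Br} Brion, M.: Homogeneous vector bundles over abelian varieties via representation theory, Represent. Theory 24 (2020), 85--114.

\bibitem[dS1]{dS1} de Shalit, E.: Criteria for periodicity and an application to elliptic functions, arXiv:2001.11726.

\bibitem[dS2]{dS2} de Shalit, E.: Elliptic $(p,q)$-difference modules, Algebra Number Theory 15 (2021), 1303--1342. Section numbers refer to arXiv:2007.09508.

\bibitem[dS3]{dS3} de Shalit, E.: Algebraic independence and difference equations over elliptic function fields, Ann. Inst. Fourier 75 (2025), 1509--1554; arXiv:2207.13377.

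\bibitem[dS-H-R]{dS-H-R} de Shalit, E., Hardouin, C., Roques, J.: Hypertranscendence and $q$-difference equations over elliptic function fields, arXiv:2409.10092.

\bibitem[Sch-Si]{Sch-Si} Sch\"afke, R., Singer, M.F.: Consistent systems of linear differential and difference equations, J. Eur. Math. Soc. 21 (2019), 2751--2792.

\end{thebibliography}

\end{document}
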